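# Dynamic analysis and global PID regulation of a gantry crane

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a gantry crane, modelled as a rigid pendulum on a carriage, under one classical linear PID loop on the carriage position. The full Euler-Lagrange equations are used. The swing angle is unmeasured and unrestricted, friction may be absent, and an unknown constant force acts on the carriage. We give explicit gain conditions under which every motion comes to rest with the carriage on target, and almost every motion ends with the load hanging. Inside an explicit tuning window the conditions are exact for heavy loads: when a point load is at least twice as heavy as the carriage, the Routh-Hurwitz test is necessary and sufficient for global regulation at all levels of pivot friction. In the same window, a controller regulates all cranes of total mass at most $\bar C$ and equivalent length at most $\bar L$ if and only if $k_d/k_i\ge \bar C/k_p+\bar L/g$. None of the hypotheses of the main theorem can simply be removed, because linearly stable gains can then sustain a periodic swing.

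## 1. Introduction

A gantry crane must place a suspended load at a given point and leave it at rest, using only the force on its carriage. Steady forces, such as a drive offset or a sloping rail, leave a position error unless the controller contains an integrator, so PID loops are the usual choice. However, an integrator feeds energy into slow oscillations, and a pendulum oscillates arbitrarily slowly as its amplitude grows. Stability of small oscillations therefore does not settle whether the crane always comes to rest.

In the literature, Ospina-Henao and López-Suspes [1] modelled a carriage with a rod and a sphere and controlled it with two PID loops, one for position and one for swing. Their evidence for regulation is a simulated manoeuvre. Stability proofs for nonlinear cranes under PD and energy-based laws, without integral action, are given in [2, 3]. For PID control with neural compensation, a semiglobal result is given in [4]. The designs in [5, 6] obtain integral action through nonlinear modifications of the PID law. The passivity-based designs in [7, 8] cover wider classes of underactuated systems, but build their feedback signals from the model and the unactuated coordinates.

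For the unmodified linear law, the closest global results are those of Zhao and Guo [9] and of Zhao, Zhu and Guo [10, 11]. In [10], a single linear test is shown to decide global regulation of a class of fully actuated second-order systems. In [11], global regulation is proved for manipulators with one degree of freedom, and is shown to fail for all scalar gains in some Euler-Lagrange systems with two or more. These results require an actuator for each coordinate, so they do not cover the crane.

The purpose of this paper is to prove global regulation of the crane by one linear PID loop, and to find when the linear test is exact. To our knowledge, neither result was previously available. Two general devices are borrowed: adding a cross term to the energy, as in robot control [12], and calculating with quadratic forms modulo total derivatives [13]. The new ingredient is a particular cross term that is valid at all angles and sharp enough to reach the linear stability boundary.

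Section 2 gives the equations of motion, and Section 3 gives their dimensionless form. Section 4 treats small and large oscillations. Section 5 proves the main theorem and examines its consequences and limits. Section 6 concludes.

## 2. Symbolic model

The mechanism is that of [1]. A carriage of mass $M>0$ at position $x$ carries a rod of length $l$ and mass $m_2$, which ends in a sphere of mass $m_1$ and radius $r_s$. The angle $\theta\in\mathbb R/2\pi\mathbb Z$ is measured from the downward vertical.

### 2.1. Kinetic and potential energy

Put
$$C=M+m_1+m_2,\qquad \mu=l\left(m_1+\tfrac12m_2\right),\qquad J=l^2\left(m_1+\tfrac13m_2\right)+\tfrac25m_1r_s^2 .$$
The energies are
$$T=\tfrac12C\dot x^2+\mu\dot x\dot\theta\cos\theta+\tfrac12J\dot\theta^2,\qquad U=-\mu g\cos\theta .$$
Any rigid planar load gives the same expressions, with $\mu>0$ and $J$ its first and second moments about the pivot. The Cauchy-Schwarz inequality gives $\mu^2<JC$.

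### 2.2. Euler-Lagrange equations

With viscous friction $b_1,b_2\ge0$ and an unknown constant force $d$, the equations are
$$J\ddot\theta+\mu\ddot x\cos\theta+\mu g\sin\theta=-b_1\dot\theta,\qquad C\ddot x+\mu\frac{d^2}{dt^2}\sin\theta=F+d-b_2\dot x .$$
For a target $x_d$ and gains $k_p,k_i,k_d>0$, the controller is
$$F=-k_p(x-x_d)-k_iz-k_d\dot x,\qquad \dot z=x-x_d .$$

The closed loop has two equilibria. Both have $x=x_d$ and $z=d/k_i$, and the load is either hanging ($\theta=0$) or inverted ($\theta=\pi$). We say that the controller **regulates the crane globally** if, for all $d$ and $x_d$:

- the hanging equilibrium is locally exponentially stable;
- every solution exists for all positive time and converges to an equilibrium;
- the initial states attracted to the inverted equilibrium have measure zero.

## 3. Numerical model

Let $L=J/\mu$ be the equivalent length, $\Omega=\sqrt{g/L}$ the swing frequency, and $T_0=2\pi/\Omega$ the swing period. Set $K=k_d+b_2$ and
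$$\varepsilon=\frac{\mu^2}{JC}\in(0,1),\qquad b=\frac{b_1}{J\Omega},\qquad a=\frac{K}{C\Omega},\qquad \kappa=\frac{k_p}{C\Omega^2},\qquad \alpha=\frac{k_i}{K\Omega^2}.$$
For a point load $m$, one has $L=l$ and $\varepsilon=m/(M+m)$. Substitution of the constants of [1] gives the following values.

| $C$ | $L$ | $\Omega$ | $T_0$ | $\varepsilon$ |
|---|---|---|---|---|
| 0.6587 kg | 0.1933 m | 7.125 s⁻¹ | 0.8819 s | 0.156 |

A prime will denote the derivative with respect to $\Omega t$. In the variables
$$y=\sin\theta,\qquad \xi=\frac C\mu(x-x_d),\qquad \zeta=\frac{C\Omega}{\mu}\Big(z-\frac d{k_i}\Big),$$
the closed loop becomes
$$\theta''+b\theta'+\sin\theta+\varepsilon\xi''\cos\theta=0, \tag{1}$$
$$\xi''+a\xi'+\kappa\xi+a\alpha\zeta+y''=0,\qquad \zeta'=\xi . \tag{2}$$
Writing $\partial$ for the same derivative, (2) reads $P(\partial)\zeta=-y''$, where
$$P(s)=s^3+as^2+\kappa s+a\alpha .$$
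This polynomial is Hurwitz exactly when $\kappa>\alpha$.

Define the energy
$$H=\tfrac12\theta'^2+\varepsilon\xi'y'+\tfrac12\varepsilon\xi'^2+1-\cos\theta+\tfrac12\varepsilon\kappa\xi^2+\varepsilon a\alpha\zeta\xi .$$
Multiplying (1) by $\theta'$ and (2) by $\varepsilon\xi'$, and adding, gives
$$H'=-b\theta'^2-\varepsilon a\,\mathcal D,\qquad \mathcal D=\xi'^2-\alpha\xi^2 . \tag{3}$$
Thus the controller supplies energy at frequencies below $\sqrt\alpha$.

## 4. Oscillations

### 4.1. Frequencies of free vibration and the linear test

If the controller is replaced by a spring of stiffness $k_p$ and friction is removed, the squared normal frequencies are the zeros $\sigma_\pm$ of
$$f(\sigma)=(1-\sigma)(\kappa-\sigma)-\varepsilon\sigma^2 .$$
Since $f(0)>0>f(1)$ and $\varepsilon<1$, they satisfy $0<\sigma_-<1<\sigma_+$.

**Proposition 1.** *For $b=0$, the hanging equilibrium is exponentially stable if and only if $\alpha<\sigma_-$, that is,*
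$$\alpha<1\quad\text{and}\quad \kappa>\alpha+\frac{\varepsilon\alpha^2}{1-\alpha}. \tag{4}$$
*Under (4) it is exponentially stable for every $b\ge0$. For all positive gains, the states attracted to the inverted equilibrium have measure zero.*

*Proof.* The characteristic polynomial at $\theta=0$ is $\chi(s)=(s^2+bs+1)P(s)-\varepsilon s^5$, which has positive coefficients. For $b=0$ and $\sigma=\omega^2$,
$$\chi(i\omega)=a(1-\sigma)(\alpha-\sigma)+i\omega f(\sigma).$$
By the Hermite-Biehler interlacing theorem, $\chi$ is Hurwitz exactly when $\min(\alpha,1)<\sigma_-<\max(\alpha,1)<\sigma_+$. This is equivalent to $\alpha<\sigma_-$.

Assume (4), and suppose that $\chi(i\omega)=0$ for some $b>0$. Then $\omega\ne0$. The imaginary part of $1-\sigma+ib\omega=i\varepsilon\omega^5/P(i\omega)$ gives $b|P(i\omega)|^2=\varepsilon a\sigma^2(\alpha-\sigma)$, so $\sigma<\alpha$. But then $\operatorname{Im}\chi(i\omega)/\omega=f(\sigma)+ab(\alpha-\sigma)>0$, a contradiction. Hence no root crosses the imaginary axis as $b$ increases.

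At $\theta=\pi$ the characteristic polynomial is $(s^2+bs-1)P(s)-\varepsilon s^5$. It is negative at $0$ and positive for large $s$, so it has a positive root. By the centre-stable manifold theorem, the attracted states lie in a countable union of manifolds of positive codimension. ∎

### 4.2. Large oscillations

For $\frac12\le\beta\le\frac32$, define
$$\delta=1-\cos\theta,\qquad u=1+\beta\delta,\qquad \varphi(\theta)=\frac{\sin\theta}{u},\qquad \gamma=\frac{1+\beta}{3\beta-1}.$$
We shall multiply (1) by $\varphi$. The next two lemmas bound the resulting kinetic and potential terms.

**Lemma 2.** *For all real $\theta,h,r$,*
$$\varphi_\theta h^2+(\varphi\cos\theta)_\theta\,hr\le h^2\cos^2\theta+hr\cos\theta+\gamma r^2 .$$

*Proof.* Differentiation gives $\varphi_\theta=(1-(1+\beta)\delta)/u^2$, and then
$$\cos^2\theta-\varphi_\theta=\frac{\delta D}{u^2},\qquad \cos\theta-(\varphi\cos\theta)_\theta=\frac{(1+\beta)\delta N}{u^2},$$
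where
$$D=3\beta-1+(1-4\beta+\beta^2)\delta+2\beta(1-\beta)\delta^2+\beta^2\delta^3,\qquad N=3+(\beta-2)\delta-\beta\delta^2 .$$
By the discriminant test, it suffices to show that
$$Z=4u^2D-(3\beta-1)(1+\beta)\delta N^2=\sum_{j=0}^5Z_j\delta^j$$
is nonnegative for $\delta\ge0$. Its coefficients are
$$\begin{aligned}
Z_0&=12\beta-4,& Z_3&=\beta^4-4\beta^3+33\beta^2-18\beta+4,\\
Z_1&=\beta^2-42\beta+13,& Z_4&=2\beta(2-\beta)(\beta-1)^2,\\
Z_2&=2\beta^3-20\beta^2+46\beta-12,& Z_5&=\beta^2(\beta-1)^2 .
\end{aligned}$$
Here $Z_0>0$ and $Z_4,Z_5\ge0$. Also $Z_3=\beta^2(\beta-2)^2+(29\beta^2-18\beta+4)>0$. Since $\delta^3\ge\delta^2-\delta/4$,
$$Z\ge Z_0-\tfrac14E_1\delta+E_2\delta^2,\qquad E_1=Z_3-4Z_1,\quad E_2=Z_2+Z_3 .$$
With $\tau=\beta-1$, one has $E_1=128+200\tau+23\tau^2+\tau^4$ and $E_2=32+52\tau+13\tau^2+2\tau^3+\tau^4$. Therefore
$$64Z_0E_2-E_1^2=\tau^2\left(704+1808\tau+1263\tau^2+368\tau^3-46\tau^4-\tau^6\right).$$
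For $|\tau|\le\frac12$, the bracket is at least $704+1808\tau+1067\tau^2>66$. The quadratic lower bound for $Z$ is thus nonnegative. ∎

Given $\nu\in(0,1)$, choose the constants as follows. In both rows $\frac12\le\beta\le\frac75$ and $\gamma\ge\frac34$.

| | $\beta$ | $\gamma$ | $A$ | $c$ |
|---|---|---|---|---|
| $\nu\le\frac12$ | $\frac12$ | $3$ | $\frac12$ | $\frac98\nu$ |
| $\nu>\frac12$ | $\frac{6\nu+1}{11-6\nu}$ | $\frac3{6\nu-2}$ | $1-\nu$ | $\frac{72\nu^2}{(6\nu+13)(6\nu-1)}$ |

**Lemma 3.** *These constants have the following properties.*

*(a) For all real $\theta,y,Y$, with $\Delta=y-Y$,*
$$\frac{y^2-\nu yY\cos\theta}{u}\ge Ay^2+\nu y\Delta-c\Delta^2 .$$

*(b) The number $c_0=A+\nu-c$ satisfies $c_0\ge23/95>9/(4\pi^2)$.*

*(c) If $\nu\le Q\le1+\nu/2$, then $Q(2A+2\nu-Q)\ge\gamma\nu^2$.*

*Proof.* (a) The left side is a fractional linear function of $\cos\theta$ with positive denominator. It is therefore monotone, and it suffices to check $\cos\theta=\pm1$.

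At $\cos\theta=1$ it equals $(1-\nu)y^2+\nu y\Delta$, and the claim follows from $A\le1-\nu$ and $c>0$. At $\cos\theta=-1$, put $p=1/(1+2\beta)$. The difference of the two sides is
$$\big(p(1+\nu)-A\big)y^2-(1+p)\nu y\Delta+c\Delta^2 .$$
The first coefficient is $\nu/2$ in the first row and $(12\nu-2)/(6\nu+13)$ in the second. In each row, $c$ is the value that makes this form a perfect square.

(b) In the first row, $c_0=\frac12-\frac\nu8\ge\frac7{16}$. In the second, $c_0=1-c$, and $c\le72/95$ because
$$(6\nu+13)(6\nu-1)-95\nu^2=(1-\nu)(59\nu-13)\ge0 .$$

(c) By concavity in $Q$, only the endpoints need checking. In the first row, the differences of the two sides are $\nu(1-2\nu)$ and $\frac34\nu(2-3\nu)$. In the second row they are
$$\frac{\nu(2\nu-1)(4-3\nu)}{6\nu-2}\qquad\text{and}\qquad\frac{(1-\nu)(3\nu^2+8\nu-4)}{4(3\nu-1)} .$$
All four are nonnegative on their ranges. ∎

## 5. PID control

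### 5.1. Global regulation

The tuning window is
$$\frac{k_i}{k_d+b_2}<\frac{g}{2L},\qquad \frac{k_p}{k_i}\ge\frac{T_0}{3}. \tag{W}$$
The second condition says that the integral time is at least one third of the swing period. In dimensionless form, (W) reads $\alpha<\frac12$ and $a\alpha/\kappa\le3/(2\pi)$.

**Theorem 4.** *Let $\hat\varepsilon=\max(\varepsilon,1-\varepsilon/2)$. If (W) holds and*
$$\kappa>\alpha+\frac{\hat\varepsilon\alpha^2}{1-\alpha}, \tag{5}$$
*then the controller regulates the crane globally for every $b_1\ge0$.*

*Proof.* Conditions (W) and (5) imply (4). By Proposition 1, it remains to show that every solution converges to an equilibrium.

*Step 1: constants.* Put
$$q=\frac\kappa\alpha,\qquad \eta=q-1,\qquad \ell=\frac\eta\alpha,\qquad \nu=\frac\varepsilon\ell,\qquad Q=\frac q\ell=\alpha+\frac1\ell .$$
Condition (5) says that $(1-\alpha)\ell>\hat\varepsilon$. From $\hat\varepsilon\ge\varepsilon$ we get $0<\nu<1-\alpha$. From $\hat\varepsilon\ge1-\varepsilon/2$ we get $Q<1+\nu/2$. Also $Q>1/\ell>\nu$.

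Take the constants of Lemma 3 for this $\nu$. Since $A=\min(\frac12,1-\nu)$, condition (W) and Lemma 3(b) give
$$A>\alpha,\qquad c_0q^2>a^2 . \tag{6}$$

*Step 2: a bounded auxiliary variable.* Fix a solution on its maximal forward interval, and choose $w$ with $w''=\zeta$. By (2), $P(\partial)w+y$ is affine in time. Since $P(0)\neq0$, we can subtract an affine function from $w$ so that
$$P(\partial)w=-y . \tag{7}$$
As $P$ is Hurwitz and $|y|\le1$, the functions $w$, $w'$, $w''=\zeta$ and $w'''=\xi$ are bounded. Define
$$v=w''+\alpha w,\qquad \rho=v''=\xi'+\alpha\zeta,\qquad Y=\eta\xi .$$
Then (7) becomes
$$\Delta=y-Y=-(qv'+av). \tag{8}$$

*Step 3: the cross term.* Let $\Phi=\beta^{-1}\log u$, so that $\Phi_\theta=\varphi$, and set
$$G=\varphi\,(\theta'+\varepsilon\rho\cos\theta)+b\Phi .$$
Because $\varepsilon\xi''=\varepsilon\rho'-\nu Y$, equation (1) gives
$$G'=\varphi_\theta\theta'^2+(\varphi\cos\theta)_\theta\,\theta'\varepsilon\rho-\frac{y^2-\nu yY\cos\theta}{u}.$$
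Apply Lemmas 2 and 3(a), and substitute $y=Y+\Delta$ in the potential terms. This yields $G'\le S$, where
$$S=y'^2+\varepsilon y'\rho+\gamma\varepsilon^2\rho^2-AY^2-(2A+\nu)Y\Delta-c_0\Delta^2 .$$

*Step 4: reduction of $S$.* Write $\simeq$ for equality up to the derivative of a quadratic form in the bounded variables $w,w',\zeta,\xi$. Integration by parts gives
$$\xi v\simeq0,\quad \xi'v'\simeq0,\quad vv'\simeq0,\quad v'\rho\simeq0,\quad \xi'\rho\simeq\mathcal D .$$
It also gives $\xi v'\simeq\xi^2-\alpha\zeta^2$ and $\rho^2\simeq\mathcal D-\alpha(\xi^2-\alpha\zeta^2)$, so that $\alpha\xi v'\simeq\mathcal D-\rho^2$. By (8), $y'=\eta\xi'-q\rho-av'$. Consequently
$$\begin{aligned}
y'^2&\simeq\alpha Y^2+(\eta^2-2\eta q)\mathcal D+q^2\rho^2+a^2v'^2,& y'\rho&\simeq\eta\mathcal D-q\rho^2,\\
Y\Delta&\simeq-q\ell(\mathcal D-\rho^2),& \Delta^2&\simeq q^2v'^2+a^2v^2 .
\end{aligned}$$
Hence there is a quadratic form $R(w,w',\zeta,\xi)$ such that
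$$S=R'+\lambda\mathcal D-(A-\alpha)Y^2-B\rho^2-(c_0q^2-a^2)v'^2-c_0a^2v^2, \tag{9}$$
where
$$\lambda=\eta^2-2\eta q+\varepsilon\eta+(2A+\nu)q\ell,$$
$$B=(2A+\nu)q\ell-q^2+\varepsilon q-\gamma\varepsilon^2=\ell^2\big[Q(2A+2\nu-Q)-\gamma\nu^2\big].$$
Lemma 3(c) gives $B\ge0$. Since $q-\eta=1$, we also have $\lambda=B+1-\varepsilon+\gamma\varepsilon^2>0$.

*Step 5: convergence.* Define
$$V=\frac{\lambda}{\varepsilon a}H+G-R .$$
The indefinite terms $\mathcal D$ in (3) and (9) cancel, leaving
$$V'\le-(A-\alpha)Y^2-(c_0q^2-a^2)v'^2-c_0a^2v^2 . \tag{10}$$
By (6), all three squares have strictly negative coefficients.

The kinetic part of $H$ is uniformly positive definite in $(\theta',\xi')$ because $\varepsilon<1$. By Step 2, every other term of $V$ is bounded or grows at most linearly in these velocities. Thus $V$ is bounded below, and (10) bounds the velocities. The solution therefore exists for all positive time, and its accelerations are bounded.

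Integrating (10) shows that $Y,v',v\in L^2$, so $y\in L^2$ by (8). Since $y'$ is bounded, $y\to0$. By continuity, $\theta$ converges to $0$ or $\pi$, and (7) gives $\zeta,\xi\to0$. Barbalat's lemma then gives $\theta',\xi'\to0$. ∎

For the crane of [1], take its values $k_i=1.7$, $k_d=2$ and $b_2=0.5$, read as parallel-form gains and friction in SI units. Rounded to three decimals, the lower bounds on $k_p$ from (4), (5) and (W) are $0.449$, $0.453$ and $0.500$. Every $k_p\ge0.5$ therefore regulates that crane globally, with no swing loop.

### 5.2. Exact gain regions

**Corollary 5.** *Suppose that $\varepsilon\ge\frac23$ and that (W) holds. The following are equivalent:*

1. *the linear test (4) holds;*
2. *the controller regulates the crane globally for $b_1=0$;*
3. *the controller regulates the crane globally for every $b_1\ge0$.*

*Proof.* Here $\hat\varepsilon=\varepsilon$, so Theorem 4 gives 1 ⇒ 3. Clearly 3 ⇒ 2, and Proposition 1 gives 2 ⇒ 1. ∎

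In service, one controller must handle many loads. The next result gives the exact gains, within the window, for two such families.

**Corollary 6.** *Fix $\bar L>0$ and suppose that*
$$\frac{k_i}{k_d}<\frac g{2\bar L},\qquad \frac{k_p}{k_i}\ge\frac{2\pi}3\sqrt{\frac{\bar L}g}.$$
*Let $b_1,b_2$ range over all nonnegative values.*

*(a) The controller globally regulates every crane with $C\le\bar C$ and $L\le\bar L$ if and only if*
$$\frac{k_d}{k_i}\ge\frac{\bar C}{k_p}+\frac{\bar L}{g}. \tag{11}$$

*(b) Fix $M$ and $\bar m\ge2M$. The controller globally regulates every crane with carriage mass $M$, point load $0<m\le\bar m$ and length $l\le\bar L$ if and only if*
$$\frac{k_pk_d}{k_i}>M+\frac{\bar m}{1-k_i\bar L/(k_dg)}. \tag{12}$$

*Proof.* Every crane in either family satisfies (W).

(a) Condition (11) gives $1/\alpha\ge1/\kappa+1$, that is, $\kappa\ge\alpha+\alpha^2/(1-\alpha)$. This implies (5), because $\hat\varepsilon<1$. Conversely, apply (4) to frictionless point loads with $C=\bar C$ and $l=\bar L$, and let $M\to0$. Then $\varepsilon\to1$, and (11) follows.

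(b) Multiplied by $C/\alpha$, condition (5) reads
$$\frac{k_pK}{k_i}>M+m+\max\Big(m,\,M+\frac m2\Big)\frac{\alpha}{1-\alpha}.$$
The maximum is at most $\bar m$, and $\alpha\le k_i\bar L/(k_dg)$, so (12) suffices. Conversely, (12) is the test (4) for the frictionless crane with $m=\bar m$ and $l=\bar L$. ∎

For any $k_p,k_d>0$, the window and (11) hold on an explicit interval of small positive $k_i$. Thus every PD controller admits an integrator that regulates the whole family globally, with a gain independent of the initial state and the disturbance.

### 5.3. Smooth trajectories and two-axis cranes

**Smooth trajectories.** The convergence of all solutions persists if $x_d$ in the controller is replaced by a smooth reference $x^*(t)$ for which $x^*-x_d$ and $\dot x^*$ decay exponentially. The hyperbolic tangent trajectory of [1] is of this kind.

To see this, absorb the limit of $k_i\int(x^*-x_d)$ into $d$. Equation (2) then has an exponentially decaying right side $e$. Subtract from $\zeta$ a solution of $P(\partial)\zeta_1=e$, which decays exponentially with its first three derivatives. This restores (2) and adds the term $\varepsilon\zeta_1'''\cos\theta$ to (1). The right side of (10) gains at most an integrable function times $1+|\theta'|$. Since $|\theta'|$ is bounded by an affine function of $V$, Gronwall's inequality bounds $V$. Step 5 then applies.

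**Two axes.** Let the carriage move in a horizontal plane, with one PID loop per axis, and let the load be a spherical pendulum. If both axes have the same mass, friction and gains, Theorem 4 holds unchanged.

Indeed, let $n$ be the unit vector along the pendulum, $\theta$ its polar angle and $y\in\mathbb R^2$ its horizontal part. Equations (2) and (3) hold with scalar products, and with $|n'|^2$ in place of $\theta'^2$. Use
$$G=\operatorname{grad}\Phi\cdot(n'+\varepsilon\rho)+b\Phi,$$
where the gradient is taken on the sphere. Lemma 2 bounds the meridional kinetic terms of $G'$. If $h$ and $r$ are the azimuthal components of $n'$ and $\varepsilon\rho$, the remaining kinetic terms satisfy
$$\frac{\cos\theta}{u}(h^2+hr)\le h^2+hr+\gamma r^2,$$
because $0\le1-\cos\theta/u\le2\le4\gamma$. Lemma 3(a), Steps 2 and 4, and the linearizations apply to each axis separately. Step 5 follows as before.

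If the axes differ, the same proof works provided that each satisfies (W), (5) and $\nu\le\frac12$, and that the two weights $\lambda/(\varepsilon a)$ agree. For a given crane and any positive PD gains, this can be arranged by lowering the integral gains. Indeed, each $\lambda$ is continuous in its $k_i$, and $\lambda\ge q\eta(1/\alpha-2)\to\infty$ as $k_i\to0$.

### 5.4. Persistent oscillations

The linear test does not imply global regulation in general.

**Theorem 7.** *Let $b=0$. In each of the following cases, the parameters can be chosen so that (4) holds and (1)-(2) has a nonconstant periodic solution.*

*(a) Any given $\varepsilon\in(0,1)$, $a>0$ and $\alpha\in(\frac34,1)$, with a suitable $\kappa$.*

*(b) Any given $\alpha<\frac12$ and $\kappa\ge\alpha/(1-\alpha)$, with $a$ large and $\varepsilon$ small.*

*(c) Any given $\alpha<\frac12$ and $a\le\frac25$, with $\kappa-\alpha>0$ small and $\varepsilon$ small.*

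Case (a), with $a\le\frac25$ and $\varepsilon\ge\frac23$, shows that the bound $\frac12$ on $\alpha$ cannot be raised above $\frac34$. Case (b) shows that the condition on the integral time cannot be deleted from Theorem 4. Case (c) shows that $\hat\varepsilon$ cannot be replaced by $\varepsilon$ for all loads.

*Proof of (a).* Put $\kappa_0=\alpha+\varepsilon\alpha^2/(1-\alpha)$. At $\kappa=\kappa_0$,
$$\chi(s)=(s^2+\alpha)\chi_3(s),\qquad \chi_3(s)=(1-\varepsilon)s(s^2+\sigma_+)+a(s^2+1).$$
The cubic $\chi_3$ is Hurwitz because $\sigma_+>1$. The root $i\sqrt\alpha$ moves with velocity $ds/d\kappa=-(1-\alpha)/(2\chi_3(i\sqrt\alpha))$, whose real part is nonzero. Hopf's theorem [14] therefore gives periodic solutions with amplitude $h\to0$, frequency $\omega\to\sqrt\alpha$ and parameter $\kappa\to\kappa_0$. We show that (4) holds along this branch.

The nonlinear terms begin at third order, and the other harmonics are nonresonant. So $y$ has a first harmonic of amplitude $h$, and the other harmonics of the solution are $O(h^3)$ in total. By (3), $\oint\mathcal D=0$, which gives $\omega^2=\alpha+O(h^4)$. By (2), the first harmonic of $\varepsilon\xi''$ is then $-\nu+O(h^4)$ times that of $y$, where $\nu=\varepsilon\alpha^2/(\kappa-\alpha)$.

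Insert $\theta=y+y^3/6+O(h^5)$ and $\cos\theta=1-y^2/2+O(h^4)$ in (1). The first harmonic gives
$$-\alpha\Big(1+\frac{h^2}8\Big)+1-\nu\Big(1-\frac{3h^2}8\Big)=O(h^4).$$
Since $\nu\to1-\alpha$,
$$1-\alpha-\nu=\tfrac18(4\alpha-3)h^2+o(h^2)>0$$
for small $h$. This is (4).

*Proof of (b) and (c).* Fix $a>0$ and $\kappa>\alpha$. System (1)-(2) depends smoothly on $\varepsilon$ at $\varepsilon=0$, where a free pendulum drives a stable linear system. Consider the return map on $\theta=0$, $\theta'>0$, in the coordinates
$$E=\tfrac12\theta'^2+1-\cos\theta,\qquad W=(\zeta,\xi,\xi'),$$
with $E$ in a compact subinterval of $(0,2)$.

Since $P$ is Hurwitz, the implicit function theorem gives, for small $\varepsilon$, a continuous $W(E,\varepsilon)$ that is unchanged by one return. Since $E'=-\varepsilon\xi''y'$, the corresponding change of $E$ is $-\varepsilon(\mathcal M(E)+O(\varepsilon))$, where
$$\mathcal M(E)=\oint\xi''y'=a\oint\mathcal D$$
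is evaluated on the periodic response at $\varepsilon=0$. If $\mathcal M$ takes both signs, the intermediate value theorem gives a periodic solution for every sufficiently small $\varepsilon>0$.

Let $\omega$ be the frequency of the free pendulum, which decreases from $1$ to $0$ as $E$ increases. Let $y_j$ be the Fourier coefficients of $y$. By Parseval's identity, $\mathcal M$ is a positive multiple of
$$\sum_{j\ge1}\Gamma(j^2\omega^2)|y_j|^2,\qquad \Gamma(\sigma)=\frac{(\sigma-\alpha)\sigma^3}{a^2(\sigma-\alpha)^2+\sigma(\kappa-\sigma)^2}.$$
This sum is positive when $\omega^2>\alpha$.

Now take $\omega^2=\alpha-\tau$ with $0<\tau\le\alpha/2$. The coefficient $y_1$ is nonzero, because $y$ has the sign of a sinusoid of the same period. By compactness, $|y_1|$ has a positive lower bound on this range. For $j\ge2$ and $\sigma=j^2\omega^2$ we have $\sigma\ge2\alpha$, so $\Gamma(\sigma)\le2\sigma^2/a^2$. These terms therefore sum to at most $C_\alpha/a^2$, with $C_\alpha$ depending only on $\alpha$.

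In case (b), choose $\tau=1/a$. Then $a\,\Gamma(\alpha-\tau)$ tends to a negative constant as $a\to\infty$, so the sum is negative for large $a$.

In case (c), choose $\kappa=\alpha+\tau$. Then
$$\Gamma(\alpha-\tau)=-\frac{(\alpha-\tau)^3}{\tau\,(a^2+4\alpha-4\tau)}\to-\infty\quad\text{as }\tau\to0,$$
so the sum is again negative. In both cases, (4) holds once $\varepsilon$ is small. ∎

## 6. Conclusions

One linear PID loop on the carriage regulates the nonlinear gantry crane globally under the explicit conditions (W) and (5). It needs no swing sensor and no friction, and it rejects any constant force on the carriage. Within (W), the gain conditions are necessary and sufficient for heavy loads and for the two families of Corollary 6. Outside the hypotheses, a stable linearization can coexist with a periodic swing.

The complete gain region outside (W), or for a single light load, is not determined here. In particular, the best bound on $\alpha$ in Theorem 4 is only located between $\frac12$ and $\frac34$. The results concern convergence for a rigid suspension and an unsaturated drive, and they do not assert that the transient is free of overshoot.
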